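\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}

\begin{document}
\title{On the Roots of H.\,Weyl and J.\,Steiner Polynomials: Elementary Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.\,Katsnelson located the roots of the Steiner and Weyl polynomials of balls, cubes, squeezed cylinders, flat ellipsoids and convex sets of low dimension. We give short proofs of all his main results. They require neither the Laguerre--P\'olya theory, nor the asymptotics of Fox--Wright functions, nor Hurwitz determinants. The hardest case is that of a ball lying in a space of higher dimension. On the imaginary axis its Steiner polynomial gives rise to a solution of a forced oscillator equation, and the monotonicity of an energy shows that this solution does not vanish. One argument covers all codimensions up to four, including codimension three, which the original paper left open. It also proves the two conjectures stated there.
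\end{abstract}
\maketitle

\centerline{\textbf{Table of contents.}}
\begin{enumerate}
\item[1.] Steiner and Weyl polynomials of a convex set.
\item[2.] Statement of main results.
\item[3.] Explicit expressions for the `regular' convex sets.
\item[4.] Two classical lemmas on the location of roots.
\item[5.] Balls, cubes and squeezed cubic cylinders.
\item[6.] Low dimension: proof of Theorem \ref{low}.
\item[7.] The degenerate sets $B^n\times0^q$: the case $q\le4$.
\item[8.] The degenerate sets $B^n\times0^q$: the case $q>4$.
\item[9.] Concluding remarks.
\item[] References.
\end{enumerate}

\section{Steiner and Weyl polynomials of a convex set.}

Let $B^m$ be the unit ball of $\R^m$. For real $k\ge0$ put
\begin{equation}\label{omega}
\omega_k=\frac{\pi^{k/2}}{\Gamma(\frac k2+1)},
\qquad\text{so that}\qquad
\omega_{k+2}=\frac{2\pi}{k+2}\,\omega_k
\end{equation}
and $\omega_m=\mathrm{Vol}_m(B^m)$. The even and odd parts of a function $P$ are denoted by
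\[
P^{\ev}(t)=\tfrac12\big(P(t)+P(-t)\big),\qquad
P^{\od}(t)=\tfrac12\big(P(t)-P(-t)\big).
\]

\begin{defn}
Let $V\subset\R^m$ be a non-empty compact convex set. By Steiner's theorem, there is a polynomial
\[
S_V(t)=\sum_{k=0}^m s_kt^k=\sum_{k=0}^m\binom mk v_kt^k
\]
which equals $\mathrm{Vol}_m(V+tB^m)$ for $t\ge0$. It is called the \textsf{Steiner polynomial} of $V$. The set $V$ is \textsf{solid} if it has interior points.
\end{defn}

\begin{defn}
Let $m=n+1$. The \textsf{Weyl coefficients} of the surface $\partial V$ are
\begin{equation}\label{wc}
w_{2l}=(2l+1)!!\,s_{2l+1}=\frac{(n+1)!}{2^l\,l!\,(n-2l)!}\,v_{2l+1},
\qquad 0\le 2l\le n .
\end{equation}
Its \textsf{Weyl polynomials} of index $p=1,2,\dots$ and of infinite index are
\begin{equation}\label{wp}
W^p_{\partial V}(t)=\sum_l\frac{w_{2l}\,t^{2l}}{(p+2)(p+4)\cdots(p+2l)},
\qquad
W^\infty_{\partial V}(t)=\sum_l w_{2l}\,t^{2l}.
\end{equation}
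\end{defn}

These are the definitions of \cite{Ka}, and they apply whether or not $V$ is solid. Observe that $tW^1_{\partial V}(t)=S_V^{\od}(t)$. When $\partial V$ is a smooth hypersurface and $t>0$ is small, $\omega_pt^pW^p_{\partial V}(t)$ is the volume of the tube of radius $t$ around $\partial V$ in $\R^{n+p}$. This is Weyl's tube formula; it explains the name and will not be used.

We need one more geometric fact, and only in Section \ref{slow}; see \cite[Chapters 5 and 7]{Sch}.

\medskip\noindent
\textbf{Alexandrov--Fenchel inequalities.}
\textit{If $V\subset\R^m$ is solid, then all $v_k$ are positive, and}
\begin{equation}\label{AF}
v_k^2\ge v_{k-1}v_{k+1},\qquad 1\le k\le m-1 .
\end{equation}

\section{Statement of main results.}

The main results of \cite{Ka} are the group of theorems in its Section 2. At their centre are the theorems on `regular' convex sets, which are Theorems \ref{st} and \ref{we} below. We prove the whole group, and no result of \cite{Ka} is used in the proofs.

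\begin{defn}
A non-zero polynomial is \textsf{dissipative} if each of its roots has negative real part. It is \textsf{conservative} if each of its roots is simple and has real part zero.
\end{defn}

\begin{thm}[{\cite[Theorem 2.3, Lemma 2.4]{Ka}}]\label{gen}
Let $V\subset\R^{n+1}$ be a compact convex set.
\begin{enumerate}
\item If $S_V$ is dissipative, then $W^1_{\partial V}$ is conservative.
\item If $W^\infty_{\partial V}$ is conservative, then so is $W^p_{\partial V}$ for $p=1,2,\dots$.
\end{enumerate}
\end{thm}

\subsection*{Low dimension}

\begin{thm}[{\cite[Theorems 2.5, 2.6]{Ka}}]\label{low}
Let $2\le n\le5$.
\begin{enumerate}
\item For every solid compact convex $V\subset\R^n$, the polynomial $S_V$ is dissipative.
\item For every solid compact convex $V\subset\R^{n+1}$, the polynomials $W^p_{\partial V}$, $p=1,2,\dots,\infty$, are conservative.
\end{enumerate}
\end{thm}

\begin{rem}
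Statement 1 goes back to a remark of Teissier \cite{Te}. Henk and Hern\'andez Cifre \cite{HH2} later extended it to $n\le9$. For Steiner polynomials relative to an arbitrary convex body that bound is sharp \cite{HHS}. We neither use nor reprove these later results.
\end{rem}

\subsection*{`Regular' convex sets}
Let $Q^n=[-1,1]^n$. For $V\subset\R^n$, the symbol $V\times0^q$ stands for $V$ regarded as a subset of $\R^{n+q}$, and its polynomials are taken in that space. The set $V\times0=V\times0^1$ is the \textsf{squeezed cylinder} over $V$.

\begin{thm}[{cf.\ \cite[Theorem 2.8]{Ka}}]\label{st}
Let $n\ge1$.
\begin{enumerate}
\item The polynomials $S_{B^n}(t)$, $S_{Q^n}(t)$ and $t^{-1}S_{Q^n\times0}(t)$ have only negative roots.
\item The polynomial $t^{-1}S_{B^n\times0}(t)$ is dissipative. For $n\ge2$ it has non-real roots.
\end{enumerate}
\end{thm}

\begin{thm}[{cf.\ \cite[Theorem 2.9]{Ka}}]\label{we}
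Let $n\ge1$.
\begin{enumerate}
\item The polynomials $W^p_{\partial B^{n+1}}$, $W^p_{\partial Q^{n+1}}$ and $W^p_{\partial(Q^n\times0)}$ are conservative for $p=1,2,\dots,\infty$.
\item The polynomial $W^p_{\partial(B^n\times0)}$ is conservative for $p=1,2,3,4$.
\end{enumerate}
\end{thm}

Both theorems say a little more than the originals. In \cite{Ka} the non-real roots are found only for large $n$, and the index $p=3$ is left open.

\subsection*{Negative results}
Let $E_{n,q,\varepsilon}$ be the solid ellipsoid
\[
\{(x,x')\in\R^n\times\R^q:\ |x|^2+\varepsilon^{-2}|x'|^2\le1\}.
\]

\begin{thm}[{\cite[Theorems 2.11, 2.12]{Ka}}]\label{neg}
Let $p,q$ be positive integers. For $n\ge N(p,q)$ and $0<\varepsilon\le\varepsilon(n,p,q)$ the following hold.
\begin{enumerate}
\item If $p\ge5$, then $W^p_{\partial(B^n\times0)}$ has a root off the imaginary axis.
\item If $q\ge5$, then $S_{E_{n,q,\varepsilon}}$ has a root with positive real part.
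\item If $q$ is odd and $p+q\ge6$, then $W^p_{\partial E_{n,q,\varepsilon}}$ has a root off the imaginary axis.
\end{enumerate}
\end{thm}

\begin{rem}
Other convex bodies with non-dissipative Steiner polynomials are constructed in \cite{HH1}.
\end{rem}

The results on spherical cylinders and ellipsoids rest on one family of polynomials, in which the codimension $q$ may be any real number $q\ge0$:
\begin{equation}\label{F}
F_{n,q}(t)=\sum_{k=0}^n\binom nk c_kt^k,\qquad
c_k=\frac{\omega_{k+q}}{\omega_k\,\omega_q}
=\frac{\Gamma(\frac q2+1)\Gamma(\frac k2+1)}{\Gamma(\frac{k+q}2+1)} .
\end{equation}

\begin{thm}\label{key}
\leavevmode
\begin{enumerate}
\item If $0\le q\le4$ and $n\ge1$, then $F_{n,q}$ is dissipative and $F^{\ev}_{n,q}$ is conservative.
\item If $q>4$ and $n\ge N(q)$, then $F_{n,q}$ has a root with positive real part, and $F^{\ev}_{n,q}$ has a root off the imaginary axis.
\end{enumerate}
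\end{thm}

\begin{rem}
The only earlier proofs of Theorems \ref{st}, \ref{we} and \ref{neg} known to us are Katsnelson's. He passes to entire functions by letting $n\to\infty$. He returns to polynomials through the Jensen--Craven--Csordas--Williamson theorem and the Hermite--Biehler theory of entire functions. For $B^n\times0^q$ he uses a theorem of P\'olya when $q\le2$, a separate computation with Rouch\'e's theorem when $q=4$, and Wright's asymptotic expansions when $q>4$.

Here the positive results are proved at fixed $n$. For $q\le4$ the work is done by one lemma of calculus, Lemma \ref{energy}. For $q>4$ it is done by two integrations by parts on the real line. For cubes we keep Katsnelson's idea of using Laguerre's multipliers, but only their elementary polynomial case is needed. In low dimension, three inequalities between coefficients replace the Hurwitz determinants.
\end{rem}

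\section{Explicit expressions for the `regular' convex sets.}

The formulas of this section are in \cite{Ka}, up to notation. A quick way to them is Hadwiger's Gaussian integral \cite{Ha}. Put
\[
\sigma_k=s_k/\omega_k,\qquad G_V(z)=\sum_k\sigma_kz^k .
\]
Since $e^{-a}=\int_a^\infty e^{-u}\,du$, Fubini's theorem gives, for $z>0$,
\[
\int_{\R^m}e^{-\pi\,\mathrm{dist}(x,V)^2/z^2}\,dx
=\int_0^\infty S_V\big(z\sqrt{u/\pi}\,\big)\,e^{-u}\,du=G_V(z).
\]
Squared distances add in a Cartesian product, so $G_{V\times V'}=G_VG_{V'}$. In $\R^1$ a point has $G=z$, and the segment $Q^1$ has $G=2+z$. Hence
\begin{equation}\label{G}
G_{V\times0^q}(z)=z^qG_V(z),\qquad G_{Q^n}(z)=(2+z)^n .
\end{equation}
By \eqref{omega}, $(p+2)\cdots(p+2l)=(2\pi)^l\omega_p/\omega_{2l+p}$. The case $p=1$ gives $w_{2l}=2(2\pi)^l\sigma_{2l+1}$, and \eqref{wp} becomes
\begin{equation}\label{Wsig}
W^p_{\partial V}(t)=\frac2{\omega_p}\sum_l\sigma_{2l+1}\,\omega_{2l+p}\,t^{2l},
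\qquad
W^\infty_{\partial V}(t)=2\sum_l\sigma_{2l+1}(2\pi t^2)^l .
\end{equation}

\subsection*{Cubes}
From \eqref{G} and \eqref{Wsig}, with $z=\sqrt{2\pi}\,t$,
\begin{gather}
S_{Q^n\times0^q}(t)=(\sqrt\pi\,t)^q\sum_{k=0}^n\binom nk
\frac{2^{n-k}(\sqrt\pi\,t)^k}{\Gamma(\frac k2+\frac q2+1)},\label{SQ}\\
W^\infty_{\partial Q^{n+1}}(t)=\frac{(2+z)^{n+1}-(2-z)^{n+1}}z,\label{WQ}\\
W^\infty_{\partial(Q^n\times0)}(t)=(2+z)^n+(2-z)^n.\label{WQ0}
\end{gather}

\subsection*{Balls}
Clearly $S_{B^n}(t)=\omega_n(1+t)^n$. So the non-zero $\sigma_j$ of $B^n\times0^q$ are $\sigma_{k+q}=\binom nk\omega_n/\omega_k$, $0\le k\le n$. Therefore
\begin{align}
S_{B^n\times0^q}(t)&=\omega_n\omega_q\,t^q\,F_{n,q}(t),\label{SB}\\
W^p_{\partial(B^n\times0^q)}(t)&=\frac{2\omega_n\omega_{p+q-1}}{\omega_p}\,
t^{q-1}F^{\ev}_{n,p+q-1}(t)\qquad(q\text{ odd}).\label{WB}
\end{align}

\section{Two classical lemmas on the location of roots.}

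The first lemma is the easy direction of the Hermite--Biehler theorem. The second is a case of Laguerre's theorem on multipliers, with a supplement on simple roots. The arguments are classical (see \cite{RS}), and we give them in full.

\begin{lem}\label{HB}
Let a real polynomial $P$ have no root with $\Re t>0$ and at least one root with $\Re t<0$. Then all roots of $P^{\ev}$ and $P^{\od}$ lie on the imaginary axis. If $P$ is dissipative, then $P^{\ev}$ and $P^{\od}$ are conservative.
\end{lem}

\begin{proof}
Write $P(t)=c\prod_j(t-r_j)$. As $P$ is real, $|P(-t)|=|c|\prod_j|t+\bar r_j|$. The identity $|t-r|^2-|t+\bar r|^2=-4\Re t\,\Re r$ shows that $|P(t)|>|P(-t)|$ for $\Re t>0$. Thus $P(t)\pm P(-t)\ne0$ off the imaginary axis.

Let $P$ be dissipative. Then $P'/P=\sum_j(t-r_j)^{-1}$ has positive real part on the imaginary axis. But at a multiple root of $P(t)\pm P(-t)$ we would have $(P'/P)(t)=-(P'/P)(-t)$.
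\end{proof}

\begin{lem}\label{Lag}
Let the real polynomial $P(x)=\sum_{k=0}^da_kx^k$ of degree $d$ have only negative roots, and let $\alpha,\beta>0$. Then all roots of
\[
P_{\alpha,\beta}(x)=\sum_{k=0}^d\frac{a_kx^k}{\Gamma(\alpha k+\beta)}
\]
are negative and simple.
\end{lem}

\begin{proof}
For $c>0$, the operator $T_cP=P+cxP'$ multiplies $a_k$ by $1+ck$. It lowers the multiplicity of each root of $P$ by one. Rolle's theorem, applied to $|x|^{1/c}P(x)$, gives a new root of $T_cP$ in each gap between distinct roots of $P$, and another between the largest root and $0$. This accounts for all $d$ roots. So the roots of $T_cP$ are negative, and the new ones are simple.

By Gauss's product formula,
\[
\frac{\Gamma(\beta)}{\Gamma(\alpha k+\beta)}
=\lim_{N\to\infty}N^{-\alpha k}\prod_{j=0}^N\Big(1+\frac{\alpha k}{\beta+j}\Big).
\]
The factor $N^{-\alpha k}$ only rescales $x$. Hence $P_{\alpha,\beta}$ is a limit of polynomials of degree $d$ with negative roots. It has degree $d$ and does not vanish at $0$, so its roots are negative. The same holds for $P_{\alpha,\beta+d}$. Up to a constant factor, $P_{\alpha,\beta}$ is obtained from $P_{\alpha,\beta+d}$ by the $d$ operators $T_{\alpha/(\beta+j)}$, $0\le j<d$. No multiple root survives these $d$ steps.
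\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Statement 1 follows from Lemma \ref{HB} and $tW^1_{\partial V}=S_V^{\od}$. If the even polynomial $W^\infty_{\partial V}$ is conservative, it has the form $P(t^2)$, where $P$ has only negative roots. By \eqref{wp},
\[
W^p_{\partial V}(t)=\Gamma(\tfrac p2+1)\,P_{1,\frac p2+1}(t^2/2),
\]
and this is conservative by Lemma \ref{Lag}.
\end{proof}

\section{Balls, cubes and squeezed cubic cylinders.}

\begin{proof}[Proof of Statement 1 of Theorem \ref{st}]
The only root of $S_{B^n}$ is $-1$. For the other two polynomials use \eqref{SQ} with $q=0,1$, and apply Lemma \ref{Lag} to $P(x)=(2+x)^n$ with $\alpha=\frac12$, $\beta=\frac q2+1$.
\end{proof}

\begin{proof}[Proof of Statement 1 of Theorem \ref{we}]
By Theorem \ref{gen}, it suffices to take $p=\infty$. The polynomials \eqref{WQ} and \eqref{WQ0} are conservative by Lemma \ref{HB}, applied to powers of $2+z$. For $B^{n+1}$ all $v_k$ are equal. So, by \eqref{wc}, $x^nW^\infty_{\partial B^{n+1}}(i/x)$ is a positive multiple of the Hermite polynomial
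\[
\sum_l\frac{(-1)^l\,n!}{2^l\,l!\,(n-2l)!}\,x^{n-2l}
=(-1)^ne^{x^2/2}\frac{d^n}{dx^n}e^{-x^2/2}.
\]
The latter has $n$ distinct real roots by Rolle's theorem. Since $W^\infty_{\partial B^{n+1}}(0)\ne0$, the assertion follows.
\end{proof}

\section{Low dimension: proof of Theorem \ref{low}.}\label{slow}

Here and in the next section we use a standard consequence of the continuity of roots.

\medskip\noindent
\textbf{Deformation principle.}
\textit{Let a polynomial of constant degree depend continuously on a parameter in an interval, and let it never vanish on the imaginary axis. If it is dissipative for one value of the parameter, then it is dissipative for all values.}

\begin{proof}[Proof of Theorem \ref{low}]
1. Let $v_0,\dots,v_n$ be any positive numbers satisfying \eqref{AF}, and let $S(t)=\sum\binom nkv_kt^k$. The numbers $v_k^\tau$, $0\le\tau\le1$, also satisfy \eqref{AF}, and they deform $S$ into $(1+t)^n$. So it is enough to show that no such $S$ vanishes at a point $iy$ with $y>0$.

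Put $b_k=\binom nkv_ky^k$, and $b_k=0$ for $k>n$. Then
\begin{equation}\label{four}
4b_kb_{k+3}\le b_{k+1}b_{k+2},\qquad k=0,1,2.
\end{equation}
This is trivial if $k+3>n$. Otherwise $v_kv_{k+3}\le v_{k+1}v_{k+2}$ by \eqref{AF}, and
\[
\frac{\binom n{k+1}\binom n{k+2}}{\binom nk\binom n{k+3}}
=\Big(1+\frac2{k+1}\Big)\Big(1+\frac2{n-k-2}\Big)\ge4,
\]
because the two denominators on the right have sum $n-1\le4$.

The equation $S(iy)=0$ means that $b_0+b_4=b_2$ and $b_1+b_5=b_3$. In that case $b_2,b_3>0$. Since $b_1\le b_3$, inequality \eqref{four} with $k=0$ gives $b_0\le\frac14b_2$. Since $b_4\le b_2$, inequality \eqref{four} with $k=2$ gives $b_5\le\frac14b_3$. Hence $b_1b_4\ge\frac9{16}b_2b_3$, which contradicts \eqref{four} with $k=1$.

2. By Theorem \ref{gen}, it suffices to take $p=\infty$. All $w_{2l}$ are positive. For $n=2,3$ the polynomial is $w_0+w_2t^2$, which is conservative. For $n=4,5$ it is $w_0+w_2t^2+w_4t^4$, and \eqref{wc}, \eqref{AF} give
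\[
\frac{w_2^2}{4w_0w_4}=\frac{n(n-1)}{2(n-2)(n-3)}\cdot\frac{v_3^2}{v_1v_5}>1 .
\]
So, as a quadratic in $t^2$, it has two distinct negative roots.
\end{proof}

\section{The degenerate sets $B^n\times0^q$: the case $q\le4$.}

\begin{lem}\label{energy}
Let $\varphi,g$ be real $C^1$ functions on $(0,L)$, $L\le\infty$, with $\varphi'>0$, $g>0$ and $g'\le0$. Let $f$ be a complex solution of
\begin{equation}\label{ode}
f''+\varphi f=-g .
\end{equation}
Assume that $\Im f\not\equiv0$, that $\Re f>0$ near $0$, and that $\Im f(x)/\Re f(x)\to0$ as $x\to0$. Then, in $(0,L)$, the function $\Re f$ has no multiple zeros and $f$ has no zeros.
\end{lem}

\begin{proof}
For any real $c$, the function $u=\Re f+c\Im f$ solves \eqref{ode} and is positive near $0$. Suppose that $u(b)=u'(b)=0$. Then $u''(b)=-g(b)<0$, so $u$ is negative just to the left of $b$. Hence there is $a\in(0,b)$ with $u(a)=0$ and $u<0$ on $(a,b)$. The energy
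\[
H=(u')^2+\varphi u^2+2gu
\]
satisfies $H'=\varphi'u^2+2g'u>0$ on $(a,b)$. But $H(a)=u'(a)^2\ge0=H(b)$, a contradiction. Thus $u$ has no multiple zeros, whatever $c$ is.

Now suppose that $f(b)=0$. The function $\Im f$ is a non-trivial solution of the homogeneous equation, so $\Im f'(b)\ne0$. Then $c$ can be chosen so that $u(b)=u'(b)=0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Statement 1 of Theorem \ref{key}]
Let $0<q\le4$ and $\lambda=q/2$. By \eqref{omega}, the coefficients $a_k=\binom nkc_k$ of $F_{n,q}$ satisfy $a_0=1$ and
\begin{equation}\label{rec}
(k+1)(k+q+2)\,a_{k+2}=(n-k)(n-k-1)\,a_k .
\end{equation}
For $0<x<\pi/2$ put $e_k(x)=\cos^{n-k}x\,\sin^{k+\lambda}x$ and
\[
f(x)=\cos^nx\,\sin^\lambda x\;F_{n,q}(i\tan x)=\sum_{k=0}^ni^ka_ke_k(x).
\]
We claim that $f$ solves \eqref{ode} with
\begin{equation}\label{phig}
\varphi(x)=(n+\lambda)^2-\frac{\lambda(\lambda+1)}{\sin^2x},\qquad
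g(x)=q\cos^nx\,\sin^{\lambda-2}x .
\end{equation}
To check this, let $h_k=e_k/\sin^2x$. Writing the Laplacian of $X^{n-k}Y^{k+\lambda}$ in polar coordinates, we get
\[
e_k''+(n+\lambda)^2e_k=(n-k)(n-k-1)\,h_{k+2}+(k+\lambda)(k+\lambda-1)\,h_k .
\]
Since $(k+\lambda)(k+\lambda-1)-\lambda(\lambda+1)=(k-1)(k+q)$, it follows that
\[
e_k''+\varphi e_k=(n-k)(n-k-1)\,h_{k+2}+(k-1)(k+q)\,h_k .
\]
Multiply by $i^ka_k$ and sum over $k$. The terms containing $h_k$ with $k\ge2$ cancel by \eqref{rec}, and $h_1$ has coefficient zero. What remains is $-qh_0=-g$, as claimed.

Clearly $\varphi'>0$ and $g>0$. Also $g'\le0$, because $\lambda\le2$. The assumptions of Lemma \ref{energy} on $f$ hold because $F_{n,q}(iy)=1+ia_1y+O(y^2)$ with $a_1>0$. So $f$ has no zeros, and the real polynomial $F_{n,q}$ has no roots on the imaginary axis.

This is true for every $q\in(0,4]$, and $F_{n,0}(t)=(1+t)^n$. By the deformation principle, $F_{n,q}$ is dissipative for $0\le q\le4$. By Lemma \ref{HB}, its even part is conservative.
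\end{proof}

\begin{proof}[Proof of Statement 2 of Theorems \ref{st} and \ref{we}]
By \eqref{SB} and \eqref{WB}, the polynomials in question are positive multiples of $F_{n,1}$ and $F^{\ev}_{n,p}$. Only the existence of non-real roots remains to be shown. Let $n\ge2$, and suppose that $F_{n,1}(t)=\prod_j(1+r_jt)$ with all $r_j$ real. The inequality $(\sum r_j)^2\le n\sum r_j^2$ then reads $c_2\le c_1^2$. But for $q=1$ we have $c_2=2/3>\pi^2/16=c_1^2$.
\end{proof}

\begin{rem}
Monotone energies are a classical device for homogeneous equations, associated with Sonin; see \cite[\S7.31]{Sz}. With $\varphi$ as in \eqref{phig}, the homogeneous equation is the normal form of the ultraspherical equation \cite[\S4.7]{Sz}. The limiting form of the inhomogeneous equation, which appears in Section \ref{concl}, is a form of Lommel's equation. The sign of Lommel's function was studied by Steinig \cite{St}.
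\end{rem}

\section{The degenerate sets $B^n\times0^q$: the case $q>4$.}

\begin{proof}[Proof of Statement 2 of Theorem \ref{key}]
Let $\rho(\xi)=q\,\xi(1-\xi^2)^{q/2-1}$. As in \cite{Ka}, Euler's beta integral gives $c_k=\int_0^1\xi^k\rho(\xi)\,d\xi$. Hence the real polynomials $P_n(y)=F^{\ev}_{n,q}(iy/n)$ satisfy
\[
P_n(y)=\int_0^1\Re\Big(1+\frac{i\xi y}n\Big)^n\rho(\xi)\,d\xi
\ \longrightarrow\ A(y):=\int_0^1\rho(\xi)\cos\xi y\,d\xi
\]
as $n\to\infty$, uniformly on bounded real intervals. Since $q>4$, we have $\rho(1)=\rho'(1)=0$, and $\rho''$ is integrable. Also $\rho'(0)=q$. Two integrations by parts and the Riemann--Lebesgue lemma give
\[
y^2A(y)=-q-\int_0^1\rho''(\xi)\cos\xi y\,d\xi\ \longrightarrow\ -q
\qquad(y\to+\infty).
\]
As $\frac1{16}<\frac19$, we can fix $Y>0$ such that
\[
A<0\ \text{ on }[Y,3Y],\qquad A(2Y)^2<A(Y)A(3Y).
\]
For all large $n$ these two inequalities hold with $P_n$ in place of $A$. If all roots $y_j$ of $P_n$ were real, then $\log|P_n(y)|=\mathrm{const}+\sum_j\log|y-y_j|$ would be concave on $[Y,3Y]$, contrary to the second inequality. So $F^{\ev}_{n,q}$ has a root off the imaginary axis.

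The coefficients of $F_{n,q}$ are positive, so the sum of its roots is negative, and some root has negative real part. By Lemma \ref{HB}, some other root must have positive real part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Statement 1 follows from Theorem \ref{key} and \eqref{WB} with $q=1$. In the same way, \eqref{SB} and \eqref{WB} give Statements 2 and 3 with the set $K=B^n\times0^q$ in place of the ellipsoid. Now $K\subset E_{n,q,\varepsilon}\subset K+\varepsilon B^{n+q}$, so
\[
S_K(t)\le S_{E_{n,q,\varepsilon}}(t)\le S_K(t+\varepsilon),\qquad t\ge0 .
\]
These polynomials have the fixed degree $n+q$. Hence the Steiner and Weyl coefficients of $E_{n,q,\varepsilon}$ tend to those of $K$ as $\varepsilon\to0$. A non-zero polynomial with a root in an open set keeps a root there under small changes of its coefficients. This completes the proof.
\end{proof}

\section{Concluding remarks.}\label{concl}

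\noindent\textbf{1.}
Conjectures 1 and 2 of \cite[Section 13]{Ka} concern the Fox--Wright functions
\[
\Phi_\lambda(t)=\sum_{k\ge0}\frac{\Gamma(\frac k2+1)}{\Gamma(\frac k2+1+\lambda)}\,\frac{t^k}{k!},
\qquad
\Psi_\lambda(t)=\sum_{l\ge0}\frac{t^l}{\Gamma(l+\frac12)\,\Gamma(l+1+\lambda)} .
\]
They were proved there for $0\le\lambda\le1$ and for $\lambda=2$. Lemma \ref{energy} gives the whole conjectured range.

\begin{cor}
For $0\le\lambda\le2$, every root of $\Phi_\lambda$ has negative real part, and every root of $\Psi_\lambda$ is negative and simple.
\end{cor}

\begin{proof}
Put $q=2\lambda$ and $M(t)=\Gamma(\lambda+1)\Phi_\lambda(t)=\sum c_kt^k/k!$. By the duplication formula,
\[
M^{\ev}(t)=\sqrt\pi\,\Gamma(\lambda+1)\,\Psi_\lambda(t^2/4).
\]
For $\lambda=0$ we have $M(t)=e^t$, and both assertions are clear. Let $\lambda>0$. Since $0<c_k\le1$, the polynomials $F_{n,q}(t/n)$ tend to $M(t)$ locally uniformly in $\mathbb C$, and $M(0)=1$. By Theorem \ref{key} and Hurwitz's theorem, $M$ has no root with $\Re t>0$, and $M^{\ev}$ has no root off the imaginary axis.

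The relation $(k+q+2)c_{k+2}=(k+2)c_k$ shows, term by term, that $f(x)=x^\lambda M(ix)$ satisfies
\[
f''+\Big(1-\frac{\lambda(\lambda+1)}{x^2}\Big)f=-q\,x^{\lambda-2},\qquad x>0 .
\]
Lemma \ref{energy} applies with $L=\infty$, and $\Re f(x)=x^\lambda M^{\ev}(ix)$. So $M$ has no roots on the imaginary axis, and the roots of $M^{\ev}$ are simple.
\end{proof}

The function $\Psi_\lambda(t)$ is proportional to ${}_1F_2(1;\frac12,1+\lambda;t)$. Conditions for a function ${}_1F_2$ to have only real roots have been obtained by Cho, Chung and Park \cite{CCP} and by Zullo \cite{Zu}. We have not determined whether their conditions include this range of parameters, and we claim no priority for the assertion about $\Psi_\lambda$.

\medskip\noindent\textbf{2.}
The critical codimension $4$ can be read off both halves of the proof. The forcing term $g$ in \eqref{phig} is decreasing exactly when $q\le4$. The density $\rho$ satisfies $\rho(1)=\rho'(1)=0$ exactly when $q>4$.

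\begin{thebibliography}{HHS}

\bibitem[CCP]{CCP} Y.-K. Cho, S.-Y. Chung, Y.\,W. Park, \textit{Partial fraction expansions and zeros of Hankel transforms}, arXiv:2311.04385.

\bibitem[Ha]{Ha} H. Hadwiger, \textit{Das Wills'sche Funktional}, Monatsh. Math. \textbf{79} (1975), 213--221.

\bibitem[HH1]{HH1} M. Henk, M.\,A. Hern\'andez Cifre, \textit{Notes on the roots of Steiner polynomials}, Rev. Mat. Iberoam. \textbf{24} (2008), 631--644; arXiv:math/0703373.

\bibitem[HH2]{HH2} M. Henk, M.\,A. Hern\'andez Cifre, \textit{On the location of roots of Steiner polynomials}, Bull. Braz. Math. Soc. \textbf{42} (2011), 153--170.

\bibitem[HHS]{HHS} M. Henk, M.\,A. Hern\'andez Cifre, E. Saor\'{\i}n, \textit{Steiner polynomials via ultra-logconcave sequences}, arXiv:1112.4741.

\bibitem[Ka]{Ka} V. Katsnelson, \textit{On H.\,Weyl and J.\,Steiner polynomials}, arXiv:0803.2346.

\bibitem[RS]{RS} Q.\,I. Rahman, G. Schmeisser, \textit{Analytic Theory of Polynomials}, Oxford University Press, 2002.

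\bibitem[Sch]{Sch} R. Schneider, \textit{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem[St]{St} J. Steinig, \textit{The sign of Lommel's function}, Trans. Amer. Math. Soc. \textbf{163} (1972), 123--129.

\bibitem[Sz]{Sz} G. Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem[Te]{Te} B. Teissier, \textit{Bonnesen-type inequalities in algebraic geometry, I: Introduction to the problem}, in: Seminar on Differential Geometry, Ann. of Math. Stud. \textbf{102}, Princeton University Press, 1982, 85--105.

\bibitem[Zu]{Zu} F. Zullo, \textit{Integral representations and zeros of the Lommel function and the hypergeometric ${}_1F_2$ function}, Results Math. \textbf{79} (2024), article 236; arXiv:2312.00426.

\end{thebibliography}
\end{document}
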